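\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand\Mat{\mathrm{Mat}}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\F{\mathcal F}
\newcommand\HH{\mathcal H}
\newcommand\JJ{\mathcal J}
\newcommand\K{\mathcal K}
\newcommand\OO{\mathcal O}
\newcommand\TT{\mathcal T}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Subproduct systems with polynomial identities}
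\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a noncommutative Arveson--Douglas theorem. It applies to every subproduct system whose graded algebra satisfies the identities of $N\times N$ matrices and has no nontrivial irreducible representations of dimension less than $N$; the case $N=1$ is that of all commutative systems. We show that the left and right Toeplitz algebras commute modulo the compacts, with the optimal rate of decay, and that all graded submodules are essentially reducing. The Cuntz--Pimsner algebra is identified with a bundle of matrix algebras over the link of the spectrum of the center. Examples include three-dimensional Sklyanin algebras at torsion points. We also show that essential normality of central elements can fail for a prime algebra that is merely finite over its center.
\end{abstract}

\maketitle

\section*{Introduction}

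A homogeneous ideal $I$ in the free algebra $\C\langle X_1,\dots,X_m\rangle$ determines a subproduct system $\HH=(H_n)^\infty_{n=0}$ in the sense of Shalit and Solel~\cite{SS}, with $H_n=I_n^\perp\subset(\C^m)^{\otimes n}$. The creation operators $S_1,\dots,S_m$ on $\bigoplus_nH_n$ serve as a model for the row contractions satisfying the relations in~$I$~\cite{Pop}. They generate the Toeplitz algebra $\TT_\HH$, whose quotient by the compacts is the Cuntz--Pimsner algebra $\OO_\HH$. One would like to view $\OO_\HH$ as the algebra of functions on the unit sphere of the noncommutative variety defined by $I$. The difficulty is that the relations between $S_i^*$ and $S_j$ are governed by the projections $f_n$ onto $H_n$, which can rarely be computed.

When the algebra $A=\C\langle X_1,\dots,X_m\rangle/I$ is commutative, this is the essential normality conjecture of Arveson~\cite{Arv}, refined by Douglas~\cite{Dou}. After many partial results, such as~\cite{GW,EE}, it has just been proved by Bruce and Dor-On~\cite{BD} and by Ding, Fang and Tang~\cite{DFT}. For noncommutative $A$, the computations of $\OO_\HH$ that we know of rely on combinatorics or on symmetry. They include monomial ideals~\cite{KS}, the Temperley--Lieb systems of Habbestad and Neshveyev~\cite{HN} (see also~\cite{AK}), Cartan systems~\cite{BGN} and a Motzkin system with a subhomogeneous Cuntz--Pimsner algebra~\cite{AB}. The two lines of work meet in the numbers
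$$
\eps_n=\|f_{n+1}-(1\otimes f_n)(f_n\otimes1)\|.
$$
Their decay, established by Vaes and Vergnioux~\cite{VV} for the Jones--Wenzl projections, is what relates $\TT_\HH$ to a quantum end compactification in~\cite{HN}. For commutative $A$, the statement $\eps_n\to0$ is equivalent to Arveson's conjecture.

In this paper we replace commutativity by the polynomial identities of $N\times N$ matrices. We assume in addition that $A$ has no nontrivial irreducible representations of dimension less than~$N$, a condition that is empty for $N=1$, and call such systems Azumaya. No symmetry is required, the scalar product on the generators is arbitrary, and the variety may be singular and nonreduced. Our main result is that $\eps_n=O(1/n)$ for every Azumaya system, and that the projection onto any graded submodule of $A^r$ commutes with the creation operators up to $O(n^{-1/2})$ in degree~$n$. For $N=1$ this is the Arveson--Douglas theorem in every finite multiplicity. For general $N$ it leads to an isomorphism
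$$
\OO_\HH\cong C(\Sigma;\Mat_N)^{U(N)},
$$
where $\Sigma$ is the space of row coisometries of $N\times N$ matrices satisfying the relations in $I$. Every Azumaya algebra on a projective scheme gives an example. So does a three-dimensional Sklyanin algebra at a point of order $N$ prime to $3$, for which $\OO_\HH$ is a matrix bundle over a Brieskorn manifold. The assumption on small representations cannot be dropped. Without it a central element of degree one need not be essentially normal, even if $A$ is prime and finite over its center.

The proofs in~\cite{BD,DFT} start from the fact that the norm of a symmetric tensor is a Gaussian $L^2$-norm. There is no such formula in our setting, and we construct a substitute. The role of coherent states is played by the matrix product states of Fannes, Nachtergaele and Werner~\cite{FNW}, whose overlaps become Gaussian at scale $n^{-1/2}$. Using them we show that the norm on $H_n$ is equivalent, uniformly in $n$, to an $\ell^2$-sum of local seminorms on the representation scheme of~$A$. We do not use the commutative theorem itself. We do borrow from its proofs a uniform division lemma, together with the idea of applying it to rescaled ideals and, as in~\cite{DFT}, to their syzygies.

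\smallskip

The paper is organized as follows. Section~\ref{sec:azumaya} introduces Azumaya systems and collects the required algebra. Section~\ref{sec:gauss} is a digression into complex analysis, where we prove an extension theorem for Gaussian norms. In Section~\ref{sec:transfer} we estimate the overlaps of coherent states. These ingredients are combined in Section~\ref{sec:local} to localize the Fock norm. Section~\ref{sec:normal} contains the main theorem and the counterexample. In Section~\ref{sec:algebras} we compute $\OO_\HH$ and the gauge-invariant part of $\TT_\HH$, and apply the results to Sklyanin algebras.

\bigskip

\section{Azumaya subproduct systems}\label{sec:azumaya}

Let $H=\C^m$. We identify the tensor algebra $T(H)$ with $\C\langle X_1,\dots,X_m\rangle$, so that the monomials form an orthonormal basis of the full Fock space $\F(H)$. Fix a homogeneous ideal $I\subset T(H)$ of infinite codimension and put
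$$
A=T(H)/I,\qquad H_n=H^{\otimes n}\ominus I_n,\qquad \F_\HH=\bigoplus^\infty_{n=0}H_n.
$$
Let $f_n\colon H^{\otimes n}\to H_n$ be the orthogonal projection. The left and right creation operators are
$$
S_i\xi=f_{n+1}(X_i\xi),\qquad R_i\xi=f_{n+1}(\xi X_i)\qquad(\xi\in H_n).
$$
More generally, identifying $H_n$ with $A_n$, we write $S_a$ and $R_a$ for left and right multiplication by $a\in A$. We have $\sum_iS_iS_i^*=\sum_iR_iR_i^*=1-e_0$, where $e_0$ is the projection onto $H_0$. The algebra $\TT_\HH=C^*(1,S_1,\dots,S_m)$ contains $\K(\F_\HH)$, and $\OO_\HH=\TT_\HH/\K(\F_\HH)$.

We write $\Mat_N$ for $\Mat_N(\C)$ and call a representation of $A$ trivial if it kills all $X_i$.

\begin{definition}\label{def:azumaya}
The subproduct system $\HH=(H_n)_n$ is \textbf{Azumaya of degree $N$} if
\begin{enumerate}
\item[(i)] $A$ satisfies all polynomial identities of $\Mat_N$;
\item[(ii)] every irreducible representation of $A$ of dimension less than $N$ is trivial.
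\end{enumerate}
\end{definition}

A finitely generated semiprime PI algebra has zero Jacobson radical. For such $A$ it is therefore enough to check that all nontrivial irreducible representations have dimension $N$.

Unless stated otherwise, from now on $\HH$ is Azumaya of degree $N$. The terminology comes from the theorem of Artin~\cite{Art}: a unital $\C$-algebra is Azumaya of rank $N^2$ over its center if and only if it satisfies the identities of $\Mat_N$ and none of its nonzero quotients satisfies those of $\Mat_{N-1}$. We refer to~\cite{Row} for this and the other results on PI algebras used below.

\begin{lemma}\label{lem:center}
There are homogeneous central elements $c_1,\dots,c_l\in A$ of positive degree such that $A$ is a finite module over $\C[c_1,\dots,c_l]$ and each $A[c_j^{-1}]$ is zero or Azumaya of rank $N^2$. They are represented by polynomials taking scalar values on $\Mat_N$.
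\end{lemma}

\bp
Take a multilinear central polynomial $g$ for $\Mat_N$, with $g=X$ if $N=1$. It is an identity for $\Mat_{N-1}$. Its values on the monomials of positive degree are central in $A$; let $\mathfrak c$ be the ideal they generate. By Kaplansky's theorem and condition (ii), a nontrivial irreducible representation maps $A_{>0}$ onto $\Mat_N$, so it does not vanish on $\mathfrak c$. Hence the monomials of positive degree lie in the Jacobson radical of the graded algebra $A/\mathfrak c$ and are nilpotent there. By Shirshov's theorem, $\dim A/\mathfrak c<\infty$. Then already finitely many of the values, $c_1,\dots,c_l$, generate an ideal of finite codimension, and $A$ is finite over $\C[c_1,\dots,c_l]$ by the graded Nakayama lemma. As a value of $g$ is invertible in $A[c_j^{-1}]$, Artin's theorem applies to this algebra.
\ep

\begin{remark}
Let $\mathcal A$ be an Azumaya algebra of rank $N^2$ on a projective scheme $X$ and $\mathcal L$ be a sufficiently high power of an ample line bundle. Then $A=\C\oplus\bigoplus_{n\ge1}H^0(X,\mathcal A\otimes\mathcal L^n)$ is generated in degree one and satisfies (i). In a nontrivial irreducible representation some $c\in H^0(X,\mathcal L)$ acts by a nonzero scalar, and $A[c^{-1}]$ is Azumaya, so (ii) holds as well. Thus any scalar product on~$A_1$ defines an Azumaya system.
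\end{remark}

Put $W=\Mat_N^m$, with the Hilbert--Schmidt norm. A tuple $x\in W$ is called irreducible if its monomials of positive degree span $\Mat_N$, and coisometric if $\sum_ix_ix_i^*=1$. Consider the transfer operators
$$
\Phi_{x,x'}\colon\Mat_N\to\Mat_N,\qquad\Phi_{x,x'}(h)=\sum_ix_ihx_i'^*,
$$
and denote by $\lambda(x)$ the spectral radius of $\Phi_{x,x}$. If $x$ is irreducible, then by the Perron--Frobenius theorem~\cite{EHK} the number $\lambda(x)>0$ is an algebraically simple eigenvalue of $\Phi_{x,x}$ and of its adjoint, with positive definite eigenvectors. Write the first eigenvector as $g_x^2$, with $g_x>0$ and $\det g_x=1$. Then $\lambda(x)$ and $g_x$ are smooth in $x$, and
$$
x^\circ=\lambda(x)^{-1/2}g_x^{-1}xg_x
$$
is coisometric. For an irreducible coisometric $y$ we have $\lambda(y)=1$ and $g_y=1$. In this case we denote by $\rho_y>0$ the matrix of trace one such that $\sum_iy_i^*\rho_yy_i=\rho_y$.

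Let $J\subset\C[W]$ be the ideal generated by the entries of $p(x)$, $p\in I$, and $V(J)$ be its zero set. Put
$$
\Sigma=\{y\in V(J): y\ \text{is coisometric}\}.
$$
This compact set is invariant under $\T$ and under conjugation by $U(N)$. By condition (ii), a point of $V(J)$ that is not irreducible is nilpotent. Hence all points of $\Sigma$ are irreducible.

Now let $M\subset T(H)^r$ be a graded left submodule containing $I^r$. Its elements define polynomial maps $W\to\Mat_N^r$. Denote by $J_M$ the left $\C[W]\otimes\Mat_N$-module generated by these maps and by $J\otimes\Mat_N^r$, and by $\JJ$ the sheaf of holomorphic maps generated by $J_M$. For $r=1$ and $M=I$ we have $J_M=J\otimes\Mat_N$, which is also a right module. Given a holomorphic map $\psi$ into~$W$, let $\psi^*\JJ$ be the sheaf generated by $u\circ\psi$, $u\in J_M$. We write $u\equiv v$ if $u-v$ is a section of $\JJ$, or of $\psi^*\JJ$ when $\psi$ is clear from the context. By looking at the generators we see that
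\begin{equation}\label{eq:covariance}
(sg\psi g^{-1})^*\JJ=g(\psi^*\JJ)g^{-1}
\end{equation}
for all $s\in\C^*$ and all holomorphic $GL_N$-valued maps $g$.

\begin{lemma}\label{lem:faithful}
For all sufficiently large $n$, if $p\in(H^{\otimes n})^r$ and $p\equiv0$ near $\Sigma$, then $p\in M$.
\end{lemma}

\bp
By~\eqref{eq:covariance}, $p\equiv0$ near every irreducible point of $V(J)$. Analytic local rings are faithfully flat over the algebraic ones, so the class of $p$ modulo $J_M$ is supported on the nilpotent points of~$V(J)$. The scalar functions $c_j(x)$ vanish there, whence $c_j^kp\in J_M$ for some $k$.

Let $Q=T(H)^r/M$. Choose a faithfully flat commutative algebra $B$ over the center of $A[c_j^{-1}]$ such that $B\otimes A[c_j^{-1}]\cong\Mat_N(B)$. The images of $X_i$ define a homomorphism $\C[W]\to B$ that kills $J$ and maps $c_j$ to a unit. It follows that $p$ vanishes in
$$
\Mat_N(B)^r/\Mat_N(B)M=B\otimes Q[c_j^{-1}],
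$$
hence in $Q[c_j^{-1}]$. But the elements of $Q$ killed by powers of all $c_j$ form a finite dimensional graded subspace, since $Q$ is a finite $\C[c_1,\dots,c_l]$-module.
\ep

\bigskip

\section{Extension of holomorphic functions with Gaussian bounds}\label{sec:gauss}

The notation of this section is independent of the previous one. Let $E$ be a finite dimensional Hilbert space and $E[z]=\C[z_1,\dots,z_d]\otimes E$. For a submodule $M\subset E[z]$, denote by $M_{\le D}$ the space of its elements of degree $\le D$, with the $\ell^2$-norm of the coefficients. We say that $M$ has degree $\le D$ if it is generated by $M_{\le D}$. By sections of $M$ we mean sections of the analytic sheaf generated by $M$. By Cartan's Theorem B, on a convex open set these are the combinations of generators with holomorphic coefficients.

We use two classical finiteness results. The graded submodules of $\C[z_0,\dots,z_d]\otimes E$ generated in degree $D$ have only finitely many Hilbert functions, by generic freeness on the Grassmannians of the degree $D$ component. The kernel of a polynomial matrix of bounded size and degree has bounded degree~\cite{Her}.

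The following lemma is a version of~\cite[Theorem~C]{DFT}; see also~\cite{BD}. We include the argument.

\begin{lemma}\label{lem:division}
Given $d$, $E$ and $D$, there is $D'\ge D$ such that for every $\varrho>0$ there are $K,C>0$ with the following property. If $M$ has degree $\le D$ and $f$ is a bounded section of $M$ on the ball $B(0,K)$, then there is a holomorphic map $h\colon B(0,\varrho)\to M_{\le D'}$ such that
$$
h(z)(z)=f(z)\quad\text{and}\quad\sup\|h\|\le C\sup|f|.
$$
\end{lemma}

\bp
Dilating the variables, we may take $\varrho=1$. Assume that for every $k\ge D$ there is a module $M_k$ for which the conclusion fails with $D'=K=C=k$. Let $\tilde M_k$ be the graded module generated by $z_0^Df(z/z_0)$, $f\in(M_k)_{\le D}$. Passing to a subsequence, we may assume that these modules have the same Hilbert function and converge in every degree. The limit $\tilde M$ is a graded module with that Hilbert function.

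Take a homogeneous Gr\"obner basis $(g_j)_j$ of $\tilde M$, with leading terms $l_j$, for the lexicographic order that compares first the basis vectors $e_i$ of $E$ and then the exponents of $z_1,\dots,z_d$. Consider the weighted $\ell^1$-norm for which $\|z^\alpha e_i\|_1=\sigma_ir_1^{\alpha_1}\cdots r_d^{\alpha_d}$, so that $z_0$ has weight one. We can choose $r_1,\dots,r_d\ge1$ and $\sigma_i>0$ such that $\|g_j-l_j\|_1<\|l_j\|_1/2$. Choose homogeneous $g_{jk}\in\tilde M_k$ converging to~$g_j$. For large $k$ they satisfy the same inequality.

A homogeneous $f$ can be written as $\sum_jh_jl_j+f_0$, where $\sum_j\|h_jl_j\|_1\le\|f\|_1$ and $f_0$ is a combination of standard monomials, those divisible by no $l_j$. Replacing $l_j$ by $g_{jk}$ creates an error of norm $\le\|f\|_1/2$. By iteration we get
$$
f=\sum_jh_jg_{jk}+f_0,\qquad\sum_j\|h_jl_j\|_1\le2\|f\|_1,
$$
with new $h_j$ and $f_0$. Thus the standard monomials span the quotient by $\tilde M_k$. By the equality of Hilbert functions they form a basis of it, so $f_0=0$ whenever $f\in\tilde M_k$.

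Letting $z_0=1$, we obtain $f=\sum_jh_jg_{jk}$ for every $f\in M_k$, with $\sup_{B(0,1)}|h_j|$ bounded by a constant times the supremum of $|f|$ on the polydisc of radii $2r_i$. The constant does not depend on $k$. For large $k$, a section of $M_k$ on $B(0,k)$ is a uniform limit of elements of $M_k$ on this polydisc, so by Montel's theorem it has a similar decomposition. The map $h(z)=\sum_jh_j(z)g_{jk}$ then contradicts the choice of $M_k$.
\ep

We need the next proposition for the usual Gaussian norm, but its proof requires a twisted version. Let $\tau$ be a holomorphic representation of the additive group $\C^d$ on $E$. For a holomorphic map $f\colon U\to E$, put
$$
\|f\|_U^2=\int_U|\tau(z)f(z)|^2e^{-|z|^2}dz,\qquad\|f\|_{U/M}=\inf\{\|u\|_U: u-f\ \text{is a section of}\ M\ \text{on}\ U\}.
$$
The infimum is attained, as the space of sections is closed under locally uniform convergence. By a box we mean a product of bounded open intervals in $\mathbb R^{2d}=\C^d$ with integer endpoints.

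\begin{proposition}\label{prop:extension}
There are $K,C>0$, depending only on $d$, $(E,\tau)$ and $D$, such that
$$
\|f\|^2_{Q/M}\le C\sum_{\alpha\in\bar Q\cap\Z^{2d}}\|f\|^2_{B(\alpha,K)/M}
$$
for every $M$ of degree $\le D$, every box $Q$ and every $f$ holomorphic in the $K$-neighborhood of $Q$.
\end{proposition}

\bp
We prove by induction on $k$, simultaneously for all $(E,\tau)$, $D$ and $\varrho$, that this holds for the boxes whose last $2d-k$ sides have length $\le\varrho$, with constants depending also on $\varrho$. For $k=0$ it suffices to take $K$ so large that $Q\subset B(\alpha,K)$. Assume the claim is true for some $k<2d$.

Take $D'$ from Lemma~\ref{lem:division}. Let $E'$ be the space of $E$-valued polynomials of degree $\le D'$, with the representation $(\tau'(\alpha)q)(\zeta)=\tau(\alpha)q(\alpha+\zeta)$. For an $E'$-valued map $h$ write $\hat h(z)=h(z)(z)$. As $\tau(z)\hat h(z)=(\tau'(z)h(z))(0)$, we have $\|\hat h\|_U\le\|h\|_U$. The module of syzygies
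$$
M'=\{h\in\C[z]\otimes M_{\le D'}:\hat h=0\}\subset E'[z]
$$
has bounded degree. By flatness, its sections are all the holomorphic $M_{\le D'}$-valued maps $h$ with $\hat h=0$. For any holomorphic $M_{\le D'}$-valued $h$, we can apply Lemma~\ref{lem:division} to the module $\tau(\alpha)M(\alpha+\cdot)$ and its section $e^{-(z,\alpha)}\tau(\alpha)\hat h(\alpha+z)$. Together with the mean value inequality this shows that for every $K'$ there are $K''\ge K'$ and $C$, independent of $\alpha$ and $M$, such that
\begin{equation}\label{eq:syzygy}
\|h\|_{B(\alpha,K')/M'}\le C\|\hat h\|_{B(\alpha,K'')}.
\end{equation}
We take $K'$ given by the induction hypothesis for $M'$ and the side bound $\varrho+2$.

Let the last $2d-k-1$ sides of $Q$ have length $\le\varrho$, and let $s$ be the $(k+1)$st real coordinate. Cover $Q$ by the slabs $Q_j=Q\cap\{|s-j|<1\}$, $j\in\Z$. Enlarge each nonempty $Q_j$ in all directions by a fixed integer greater than $K''$ to get a box $\tilde Q_j$. The induction hypothesis gives representatives~$u_j$ of $f$ modulo $M$ on $\tilde Q_j$ such that, for suitable $K$ and $C$,
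$$
\sum_j\|u_j\|^2_{\tilde Q_j}\le C\Delta,\qquad\text{where}\quad\Delta=\sum_{\alpha\in\bar Q\cap\Z^{2d}}\|f\|^2_{B(\alpha,K)/M}.
$$
On $\tilde Q_j\cap\tilde Q_{j+1}$ we have $u_j-u_{j+1}=\hat h_j$ for some holomorphic $M_{\le D'}$-valued $h_j$. By~\eqref{eq:syzygy} and the induction hypothesis for $M'$, after changing $h_j$ on $Q_j\cap Q_{j+1}$ by a section of $M'$ we get $\sum_j\|h_j\|^2_{Q_j\cap Q_{j+1}}\le C\Delta$.

It remains to solve a Cousin problem. Take a smooth partition of unity $\theta_j(s)=\theta(s-j)$, with $\theta$ supported in $(-1,1)$. The maps $g_j=\theta_{j+1}h_j-\theta_{j-1}h_{j-1}$ on $Q_j$ satisfy $g_j-g_{j+1}=h_j$. If $s$ is the real or imaginary part of $z_i$, then the derivatives $\partial g_j/\partial\bar z_i$ glue to a map $\varphi$ on $Q$. It is holomorphic in the remaining variables $z'$, and $\|\varphi\|_Q^2\le C\Delta$. Put
$$
v(z_i,z')=\frac1\pi\int\frac{e^{(z_i-\zeta)\bar\zeta}}{z_i-\zeta}\,\varphi(\zeta,z')\,d\zeta,
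$$
where we integrate with respect to area over the projection of $Q$ to the $z_i$-plane. Then $\bar\partial v=\varphi\,d\bar z_i$. Once the weights are taken into account, the kernel is dominated by the integrable convolution kernel $|z_i-\zeta|^{-1}e^{C|z_i-\zeta|-|z_i-\zeta|^2/2}$, so $\|v\|_Q\le C\|\varphi\|_Q$. The maps $g_j-v$ are holomorphic and take values in $M_{\le D'}$. Hence $u_j-\hat g_j+\hat v$ glue to a representative $u$ of $f$ on $Q$ with $\|u\|_Q^2\le C\Delta$.
\ep

\bigskip

\section{Transfer operators and coherent states}\label{sec:transfer}

We return to the setting of Section~\ref{sec:azumaya}. Below $C$ and $\kappa$ denote positive constants that may change from line to line. All estimates are uniform over the compact set $\Sigma$. We start with a well-known fact.

\begin{lemma}\label{lem:peripheral}
For $y,y'\in\Sigma$, the spectrum of $\Phi_{y,y'}$ lies in the closed unit disc. If it contains $1$, in particular if $y$ and $y'$ are similar, then $y$ and $y'$ are unitarily equivalent.
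\end{lemma}

\bp
The map $\Phi_{y,y'}$ is a contraction for the operator norm. If it fixes $h\ne0$, then the matrices $d_i=y_i^*h-hy_i'^*$ satisfy $\sum_id_i^*d_i=\Phi_{y',y'}(h^*h)-h^*h$. Applying $\Tr(\rho_{y'}\,\cdot)$ we get $d_i=0$. Then $h^*h$ is fixed by $\Phi_{y',y'}$, so it is scalar.
\ep

Let $q$ be a finite tuple of homogeneous generators of the algebra of conjugation invariant polynomials on $W$, and put
$$
\delta(x,x')=|q(x)-q(x')|.
$$
This pseudometric depends only on the similarity classes, and $\T$ acts by isometries. On the irreducible tuples, $q$ separates the orbits and the kernel of $dq$ is the tangent space of the orbit~\cite{Art,Pro}. Since $\delta$ comes from a Euclidean metric, a $\delta$-ball of radius $k\eta$ contains at most $C(1+k)^C$ points of an $\eta$-separated set. We will use this without further comment.

Following the theory of matrix product states~\cite{HMOV}, for $y\in\Sigma$ we consider the space
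$$
W_y=\Big\{b\in W:\sum_ib_iy_i^*=\ell(b)1\ \text{for some}\ \ell(b)\in\C\Big\},\qquad(b,b')=\sum_i\Tr(\rho_yb_ib_i'^*).
$$
Its dimension is $d=(m-1)N^2+1$. Norms of vectors in $W_y$ refer to this scalar product.

\begin{lemma}\label{lem:slice}
There are $\eps,\eps'>0$ such that the following hold for all $y\in\Sigma$.
\begin{enumerate}
\item[(i)] If $b,b'\in W_y$ have norm $\le\eps$, then $C^{-1}|b-b'|\le\delta(y+b,y+b')\le C|b-b'|$.
\item[(ii)] If $y'\in\Sigma$ and $\delta(y,y')\le\eps'$, then on $B(y',\eps')\subset W$ we can write $x=g(y+b)g^{-1}$, where $g$ and $b\in W_y$ are holomorphic in $x$, $\|g^{\pm1}\|\le2$ and $|b|\le\eps$.
\item[(iii)] Every $y'\in\Sigma$ has a unitary conjugate within distance $C\delta(y,y')$ of $y$.
\end{enumerate}
\end{lemma}

\bp
If $b_i=[h,y_i]$, then $\sum_ib_iy_i^*=h-\Phi_{y,y}(h)$. This matrix is killed by $\Tr(\rho_y\,\cdot)$, so it is scalar only if it is zero, and then $h$ is scalar. Thus $W_y$ is complementary to the tangent space of the orbit of $y$. This gives (i). By compactness and Lemma~\ref{lem:peripheral}, if $\delta(y,y')$ is small, then a unitary conjugate of $y'$ is close to $y$. So (ii) follows from the inverse function theorem. In (iii) we may assume that $\delta(y,y')$ is small. Then $y'$ is similar to $y+b$ with $|b|\le C\delta(y,y')$, and $(y+b)^\circ$ is the required conjugate.
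\ep

For a large parameter $t$, put
$$
G_t(x,x')=\exp\Big(t\Phi_{x,x'}-t\,\frac{\lambda(x)+\lambda(x')}2\Big).
$$
Let $\Pi_y(h)=\Tr(\rho_yh)1$ be the spectral projection of $\Phi_{y,y}$ for the eigenvalue $1$. For $z\in W_y$ write $x_y(z)=y+t^{-1/2}z$.

\begin{lemma}\label{lem:kernel}
The following hold as $t\to+\infty$.
\begin{enumerate}
\item[(i)] If $x$ and $x'$ are within distance $t^{-1/3}$ of $\Sigma$, then $\|G_t(x,x')\|\le Ce^{-\kappa t\delta(x,x')^2}$.
\item[(ii)] Uniformly for $z,w$ in bounded subsets of $W_y$,
$$
\exp\big(t\Phi_{x_y(z),x_y(w)}-t-t^{1/2}\ell(z)-t^{1/2}\overline{\ell(w)}\big)\to e^{(z,w)}\Pi_y.
$$
\item[(iii)] Fix $K>0$. Let $x,x'$ be within distance $Kt^{-1/2}$ of $y,y'\in\Sigma$, resp., and let $b,b'\in W$ satisfy $\nu\in\{0,1,2\}$ of the two conditions
\begin{equation}\label{eq:gauge}
\sum_kb_ky_k^*=0,\qquad\sum_ky_k'^*\rho_{y'}b_k'=0.
\end{equation}
Then $\|\Phi_{b,x'}G_t(x,x')\Phi_{x,b'}\|\le Ct^{-\nu/2}e^{-\kappa t\delta(y,y')^2}|b|\,|b'|$.
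\end{enumerate}
\end{lemma}

\bp
For $x,x'$ close to $y$, the operator $\Phi_{x,x'}$ has a simple eigenvalue $\mu$ close to $1$, with a spectral projection $\Pi$ depending smoothly on $(x,x')$. The real parts of the other eigenvalues stay below a constant less than $1$. Hence
\begin{equation}\label{eq:spectral}
e^{t\Phi_{x,x'}}=e^{t\mu}\Pi+O(e^{t(1-\kappa)}).
\end{equation}
For $x=y+b$ and $x'=y+b'$ with $b,b'\in W_y$, we have $\Phi_{x,x'}(1)=1+\ell(b)+\overline{\ell(b')}+\sum_ib_ib_i'^*$. Apply to this the eigenfunctional for $\mu$ taking value $1$ at the unit. It equals $\Tr(\rho_y\,\cdot)+O(|b|+|b'|)$, so
\begin{equation}\label{eq:mu}
\mu=1+\ell(b)+\overline{\ell(b')}+(b,b')+O(|b|^3+|b'|^3).
\end{equation}
This proves (ii). Since $\mu=\lambda(x)$ for $x=x'$, it also gives
$$
\operatorname{Re}\mu-\frac{\lambda(x)+\lambda(x')}2=-\frac12|b-b'|^2+O(|b|^3+|b-b'|^3).
$$

To prove (i), assume first that $\delta(x,x')$ is smaller than a suitable constant. By Lemma~\ref{lem:slice}, after bounded similarities we may take $x=y+b$ and $x'=y+b'$, with $|b|\le Ct^{-1/3}$ and $|b-b'|$ comparable to $\delta(x,x')$. Then the last formula and~\eqref{eq:spectral} give the claim. On the other hand, on the compact set of pairs in $\Sigma$ with $\delta(y,y')$ bounded from below, the real parts of the eigenvalues of $\Phi_{y,y'}$ stay away from~$1$ by Lemma~\ref{lem:peripheral}. Hence $G_t=O(e^{-\kappa t})$ near this set.

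For the same reason, in (iii) we may assume that $\delta(y,y')$ is small. Conjugating $x',y',b'$ by a unitary, we get $|y-y'|\le C\delta(y,y')$. By~\eqref{eq:spectral} and (i),
$$
G_t(x,x')=\sigma\Pi+O(e^{-\kappa t}),\qquad|\sigma|\le Ce^{-\kappa t\delta(y,y')^2}.
$$
The points $x,x',y,y'$ are within $O(\eta)$ of each other, where $\eta=t^{-1/2}+\delta(y,y')$. The first condition in~\eqref{eq:gauge} says that $\Phi_{b,y}\Pi_y=0$, so it implies $\|\Phi_{b,x'}\Pi\|\le C\eta|b|$. The second says that $\Pi_{y'}\Phi_{y',b'}=0$, so it implies $\|\Pi\Phi_{x,b'}\|\le C\eta|b'|$. As $\Pi=\Pi^2$, we gain a factor $\eta^\nu$, which can be replaced by $Ct^{-\nu/2}$ after decreasing $\kappa$.
\ep

For $p=(p_k)_{k\ge0}\in\F(H)^r$, define an entire map $W\to\Mat_N^r$ by
$$
p^t(x)=\sum^\infty_{k=0}\Big(\frac{t^k}{k!}\Big)^{1/2}p_k(x).
$$
We consider two normalizations of the evaluation maps $\F(H)^r\to\Mat_N^r$:
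$$
\operatorname{ev}_xp=e^{-t\lambda(x)/2}p^t(x),\qquad V_y(z)p=e^{-t/2-t^{1/2}\ell(z)}p^t(x_y(z)).
$$
By~\eqref{eq:mu}, for bounded $z$ the operators $e^{-|z|^2/2}V_y(z)$ and $\operatorname{ev}_{x_y(z)}$ differ by a scalar factor of modulus $1+o(1)$. Expanding in monomials we find, on each of the $r$ components,
$$
\big(\operatorname{ev}_x\operatorname{ev}_{x'}^*(e_{kl})\big)_{ij}=\big(G_t(x,x')(e_{jl})\big)_{ik}.
$$
Therefore, under the assumptions of Lemma~\ref{lem:kernel}(i) and (ii), resp.,
\begin{equation}\label{eq:overlap}
\|\operatorname{ev}_x\operatorname{ev}_{x'}^*\|\le Ce^{-\kappa t\delta(x,x')^2},\qquad V_y(z)V_y(w)^*h\to e^{(z,w)}h\rho_y\quad(h\in\Mat_N^r).
\end{equation}

\bigskip

\section{Localization of the Fock norm}\label{sec:local}

Fix a graded left submodule $M\subset T(H)^r$ containing $I^r$. When dealing with degree $n$, we always take $t=n$. For $K>0$ and $y\in\Sigma$, let $B_y=B(y,Kt^{-1/2})\subset W$, with the Lebesgue measure $dx$ normalized to have mass one. Define a seminorm on $\F(H)^r$ by
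$$
[p]_y^2=\inf\Big\{\int_{B_y}|u(x)|^2e^{-t\lambda(x)}dx: u\equiv p^t\ \text{on}\ B_y\Big\}.
$$
The infimum is attained, and it depends only on the unitary equivalence class of $y$. Choose a maximal $t^{-1/2}$-separated subset $\Lambda$ of $(\Sigma,\delta)$ and put $[p]^2=\sum_{y\in\Lambda}[p]^2_y$. This section is devoted to the following result.

\begin{theorem}\label{thm:local}
There are $K,C>0$ such that, for all sufficiently large $n$,
$$
\operatorname{dist}(a,M_n)\le C[a]\quad\text{for all}\quad a\in(H^{\otimes n})^r.
$$
\end{theorem}

We first find good representatives of $a$ on large balls in the spaces $W_y$. Let $\gamma$ be the Gaussian measure $\pi^{-d}e^{-|z|^2}dz$ on $W_y$.

\begin{lemma}\label{lem:ball}
If $K$ is large enough, there is $C>0$ with the following property. For every $L\ge1$ and all $n\ge n_0(L)$, $a\in(H^{\otimes n})^r$ and $y\in\Sigma$, there is a holomorphic map $u_y$ on $B(0,L)\subset W_y$ such that $u_y\equiv V_y(\cdot)a$ modulo $x_y^*\JJ$ and
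$$
\int_{B(0,L)}|u_y|^2d\gamma\le C\sum_{y'\in\Lambda:\ \delta(y,y')\le CLt^{-1/2}}[a]^2_{y'}.
$$
\end{lemma}

\bp
As $x_y$ is affine, the sheaf $x_y^*\JJ$ is generated by polynomials of degree bounded independently of $y$ and $t$. Apply Proposition~\ref{prop:extension}, with trivial $\tau$, to the smallest box containing $B(0,L)$. It remains to estimate the quotient norms of $V_y(\cdot)a$ on balls $B(\alpha,K_0)$ of a fixed radius, centered at lattice points with $|\alpha|\le CL$.

If $x_y(B(\alpha,K_0))$ does not meet $V(J)$, this norm is zero. Otherwise take a point $x_0$ in the intersection. For large $t$ it is irreducible, and $s=\lambda(x_0)^{1/2}$ and $g=g_{x_0}$ are close to $1$. We have $x_0^\circ\in\Sigma$, so there is $y'\in\Lambda$ with $\delta(x_0^\circ,y')\le t^{-1/2}$. Note that $\delta(y,y')\le CLt^{-1/2}$. By Lemma~\ref{lem:slice}(iii), after replacing $y'$ by a unitary conjugate, the linear map
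$$
\psi(x)=s^{-1}g^{-1}xg
$$
sends $x_y(B(\alpha,K_0))$ into $B(y',K_1t^{-1/2})$, where $K_1$ does not depend on $L$. We require $K\ge K_1+1$.

Let $u$ realize the infimum defining $[a]_{y'}$. On $B_{y'}$ the function $t\lambda$ is within $O(1)$ of the real part of a complex affine function. Hence $|u|^2e^{-t\lambda}\le C[a]_{y'}^2$ on the smaller ball, by the mean value inequality. By~\eqref{eq:covariance} and homogeneity of $a$, the map $v(x)=s^ngu(\psi(x))g^{-1}$ satisfies $v\equiv a^t$. Put $\eta=s^2-1$. On $x_y(B(\alpha,K_0))$ we have $\lambda(x)=(1+\eta)\lambda(\psi(x))$ and $\lambda(\psi(x))=1+O(t^{-1/2})$. Using $t=n$ and $\log(1+\eta)-\eta\le-\eta^2/4$, we get
$$
|v(x)|^2e^{-t\lambda(x)}\le C[a]_{y'}^2\,e^{t\log(1+\eta)-t\eta\lambda(\psi(x))}\le C[a]_{y'}^2\,e^{-t\eta^2/8}.
$$
The right hand side therefore bounds the squared quotient norm on $B(\alpha,K_0)$, up to a constant. Finally, $y'$ and the integer part of $t^{1/2}\eta$ determine $q(x_0)$ up to $O(t^{-1/2})$, hence they determine $\alpha$ up to $O(1)$ by Lemma~\ref{lem:slice}(i). Summation over $\alpha$ gives the result.
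\ep

We fix such a $K$. By Lemma~\ref{lem:slice}(iii) we may also assume that every point of $\Sigma$ has a unitary conjugate in one of the balls $B_y$, $y\in\Lambda$.

The next step is to glue the maps $u_y$. They need not be close on the overlaps. But a convex combination of representatives of $a$ is again a representative, so a slowly varying partition of unity produces only a small error.

\begin{lemma}\label{lem:gluing}
There is $C>0$ such that, for all sufficiently large $n$ and every $a\in(H^{\otimes n})^r$, there is $a'\in(H^{\otimes n})^r$ with $\|a'\|\le C[a]$ and $[a'-a]\le[a]/2$.
\end{lemma}

\bp
Let $L\ge1$ be a parameter to be chosen at the end. The constants below do not depend on $L$, while $o(1)$ refers to $t\to+\infty$ with $L$ fixed.

Take a maximal $Lt^{-1/2}$-separated set $\Lambda_L\subset\Sigma$. For $y\in\Lambda_L$ define functions on $W$ by
$$
\theta_y(x)=\max\{0,\,2-t^{1/2}\delta(x,y)/L\},\qquad\chi_y=\theta_y\Big/\max\Big\{1,\sum_{y'\in\Lambda_L}\theta_{y'}\Big\}.
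$$
Then $\sum_y\chi_y=1$ on $\Sigma$, and
\begin{equation}\label{eq:lipschitz}
|\chi_y(x)-\chi_y(x')|\le Ct^{1/2}\delta(x,x')/L.
\end{equation}
Say that $y\in\Lambda_L$ is near $y'\in\Sigma$ if $\delta(y,y')\le3Lt^{-1/2}$. In this case, by Lemma~\ref{lem:slice}, the points of~$B_{y'}$ can be written holomorphically as
\begin{equation}\label{eq:chart}
x=gx_y(z)g^{-1},\qquad\|g^{\pm1}\|\le2,\quad|z|\le(C_1-1)L,
\end{equation}
for a constant $C_1$. Let $u_y$ be given by Lemma~\ref{lem:ball} on $D_y=B(0,C_1L)\subset W_y$, and put
$$
p_y=\int_{D_y}\chi_y(x_y(w))V_y(w)^*\big(u_y(w)\rho_y^{-1}\big)d\gamma(w),\qquad p=\sum_{y\in\Lambda_L}p_y.
$$

Let $Y$ be the disjoint union of the balls $D_y$, with Lebesgue measure. For $w\in D_y$ write $x(w)=x_y(w)$ and $F(w)=|u_y(w)|e^{-|w|^2/2}$. Every point of $\Lambda$ contributes to a bounded number of the sums in Lemma~\ref{lem:ball}, so $\|F\|_{L^2(Y)}\le C[a]$. A $\delta$-ball of radius $t^{-1/2}$ meets a bounded number of the sets $x(D_y)$, and its preimage in each $D_y$ has bounded measure. Hence
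\begin{equation}\label{eq:schur}
\sup_{x'}\int_Ye^{-\kappa t\delta(x',x(w))^2}dw\le C.
\end{equation}
By~\eqref{eq:overlap} and the Schur test we get $\|p\|\le C[a]$.

Now take any $y'\in\Sigma$. We have $p-a=\sum_y(p_y-\chi_y(y')a)$, and we claim that
\begin{equation}\label{eq:error}
[p_y-\chi_y(y')a]_{y'}\le\frac CL\int_{D_y}e^{-\kappa t\delta(y',x(w))^2}F(w)dw+o(1)\|F\|_{L^2(D_y)},
\end{equation}
where the last term is present only if $y$ is near $y'$.

If $y$ is not near $y'$, then $\chi_y(y')=0$. In this case we use $p_y^t$ itself as a representative, and estimate $\operatorname{ev}_xp_y$ for $x\in B_{y'}$ by~\eqref{eq:overlap} and~\eqref{eq:lipschitz}.

If $y$ is near $y'$, then by~\eqref{eq:covariance} and~\eqref{eq:chart} we can use the representative
$$
x\mapsto e^{t/2+t^{1/2}\ell(z)}g\big(V_y(z)p_y-\chi_y(y')u_y(z)\big)g^{-1}.
$$
So it suffices to estimate $|V_y(z)p_y-\chi_y(y')u_y(z)|e^{-|z|^2/2}$. By~\eqref{eq:overlap} and the mean value property,
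\begin{align*}
V_y(z)p_y&=\int_{D_y}e^{(z,w)}\chi_y(x(w))u_y(w)d\gamma(w)+o(1)\|F\|_{L^2(D_y)},\\
u_y(z)&=\gamma_L^{-1}\int_{B(z,L)}e^{(z,w)}u_y(w)d\gamma(w),
\end{align*}
where $\gamma_L=\gamma(B(0,L))$. We have $t^{1/2}\delta(y',x(w))\le C(1+|z-w|)$ and $\gamma_L^{-1}=1+O(1/L)$. Therefore~\eqref{eq:lipschitz} gives
$$
\big|\chi_y(x(w))-\chi_y(y')\gamma_L^{-1}1_{B(z,L)}(w)\big|\le C(1+|z-w|)/L.
$$
Since $|e^{(z,w)}|e^{-|z|^2/2-|w|^2/2}=e^{-|z-w|^2/2}$, this proves~\eqref{eq:error}.

Sum~\eqref{eq:error} over $y$ and apply the Schur test once more. For every $t^{-1/2}$-separated set $\Lambda'\subset\Sigma$ we obtain
$$
\Big(\sum_{y'\in\Lambda'}[p-a]_{y'}^2\Big)^{1/2}\le\Big(\frac CL+o(1)\Big)[a].
$$
Fix $L$ such that the factor on the right is at most $1/2$ for large $t$, and let $a'$ be the component of~$p$ of degree $n$. Then $a'-a=\int_\T\zeta^{-n}U_\zeta(p-a)d\zeta$, where $U_\zeta$ acts on $H^{\otimes k}$ by $\zeta^k$. As $[U_\zeta\,\cdot\,]_y=[\,\cdot\,]_{\zeta y}$, the estimate for the sets $\Lambda'=\zeta\Lambda$ gives $[a'-a]\le[a]/2$.
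\ep

\bp[Proof of Theorem~\ref{thm:local}]
Iterating Lemma~\ref{lem:gluing}, we find $a''\in(H^{\otimes n})^r$ with $\|a''\|\le2C[a]$ and $[a-a'']=0$. Then $a-a''\equiv0$ on all the balls $B_y$, $y\in\Lambda$, hence near $\Sigma$. By Lemma~\ref{lem:faithful} we have $a-a''\in M_n$.
\ep

\bigskip

\section{Essential normality}\label{sec:normal}

We can now prove the main result. We use the same symbols for operators on $\F_\HH$ and their amplifications to $\F_\HH^r$.

\begin{theorem}\label{thm:main}
Assume $\HH$ is an Azumaya subproduct system. Then
\begin{enumerate}
\item[(i)] $\|f_{n+1}-(1\otimes f_n)(f_n\otimes1)\|=O(n^{-1})$;
\item[(ii)] if $P$ is the projection onto the orthogonal complement in $\F^r_\HH$ of a graded left submodule of $A^r$, then $\|[P,S_i]|_{H_n^r}\|=O(n^{-1/2})$ for all $i$.
\end{enumerate}
\end{theorem}

Neither rate can be improved, as one sees already for $A=\C[z_1,z_2]$ and the submodule $z_1A$.

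\bp
Let $M\subset T(H)^r$ be the preimage of the submodule, and let $\xi\in(H^{\otimes n})^r\ominus M_n$ be a unit vector. By Theorem~\ref{thm:local}, for large $n$ we have $|(a,\xi)|\le C[a]$. By the Hahn--Banach theorem there are $\varphi_y\in L^2(B_y;\Mat_N^r)$, $y\in\Lambda$, with $\sum_y\|\varphi_y\|^2\le C$, such that the functionals
$$
\omega_y(u)=\int_{B_y}(u(x),\varphi_y(x))e^{-t\lambda(x)/2}dx
$$
vanish on the square integrable sections of $\JJ$, and $(a,\xi)=\sum_y\omega_y(a^t)$ for all $a\in(H^{\otimes n})^r$. In the same way, using $I$ instead of $M$, a unit vector $\xi'\in H_n$ gives $\varphi_y'$ and $\omega_y'$.

Given uniformly bounded holomorphic maps $b=b^y\colon B_y\to W$ and $b'=b'^y\colon B_y\to W$, define $\beta\in(H^{\otimes(n+1)})^r$ and $\beta'\in H^{\otimes(n+1)}$ by
$$
\Big(\sum_kX_ka_k,\beta\Big)=\sum_{y\in\Lambda}\omega_y\Big(\sum_kb_ka_k^t\Big),\qquad\Big(\sum_ka_kX_k,\beta'\Big)=\sum_{y\in\Lambda}\omega'_y\Big(\sum_ka_k^tb'_k\Big).
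$$
Expand the scalar product of a component $\beta_l$ of $\beta$ with $\beta'$ in the basis of monomials. We get a sum over $y,y'\in\Lambda$ of integrals over $B_y\times B_{y'}$, in which the entries of $\varphi_y(x)$ and $\varphi'_{y'}(x')$ are paired with the matrix coefficients of
$$
\frac{t^n}{n!}e^{-t(\lambda(x)+\lambda(x'))/2}\Phi_{b,x'}\Phi_{x,x'}^{n-1}\Phi_{x,b'}=\int_\T\zeta^{-n}\Phi_{b,x'}G_t(\zeta x,x')\Phi_{\zeta x,b'}\,d\zeta.
$$
Here $b=b^y(x)$ and $b'=b'^{y'}(x')$, and we used that $t^n/n!=t^{n-1}/(n-1)!$ for $t=n$. Conditions~\eqref{eq:gauge} do not change when $y$ is replaced by $\zeta y$. So if $\nu$ of them hold identically, then Lemma~\ref{lem:kernel}(iii) and the Schur test on $\zeta\Lambda\times\Lambda$ give
\begin{equation}\label{eq:beta}
|(\beta_l,\beta')|\le Cn^{-\nu/2}.
\end{equation}

The constant maps $b_k=\delta_{ik}1$ and $b_k'=\delta_{jk}1$ produce the vectors $X_i\xi$ and $\xi'X_j$. From now on, let $\beta$ and $\beta'$ be the vectors produced by
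$$
b^y_k(x)=\delta_{ik}1-y_i^*\Big(\sum_lx_ly_l^*\Big)^{-1}x_k,\qquad b'^y_k(x)=\delta_{jk}1-x_k\Big(\sum_ly_l^*\rho_yx_l\Big)^{-1}y_j^*\rho_y.
$$
These maps satisfy the first and the second condition in~\eqref{eq:gauge}, resp. If $a=\sum_kX_ka_k$ lies in $M_{n+1}$, then $\sum_kx_ka_k^t(x)$ is a multiple of $a(x)$, hence a section of $\JJ$, and it remains one after multiplication on the left by a holomorphic matrix. This and the same argument on the right show that
\begin{equation}\label{eq:correction}
X_i\xi-\beta\perp M_{n+1},\qquad\xi'X_j-\beta'\in H_{n+1}.
\end{equation}

Since $H_{n+1}$ is contained in both $H_n\otimes H$ and $H\otimes H_n$, estimate~\eqref{eq:beta} with $\nu=1$ and one of the two maps constant gives
$$
\|f_{n+1}\beta\|\le Cn^{-1/2},\qquad\|f_{n+1}\beta'\|\le Cn^{-1/2}.
$$
By~\eqref{eq:correction} we have $(1-P)S_i\xi=(1-P)f_{n+1}\beta$. As $PS_i(1-P)=0$, this proves (ii).

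For (i), take $r=1$ and $M=I$. By~\eqref{eq:correction} and~\eqref{eq:beta} with $\nu=2$,
$$
\big((1-f_{n+1})X_i\xi,\xi'X_j\big)=(\beta,\beta')-(f_{n+1}\beta,f_{n+1}\beta')=O(n^{-1}),
$$
uniformly in $\xi$ and $\xi'$. Hence $(1\otimes f_n)(1-f_{n+1})(f_n\otimes1)=(1\otimes f_n)(f_n\otimes1)-f_{n+1}$ has norm $O(n^{-1})$.
\ep

\begin{corollary}\label{cor:commutators}
We have $\|[S_i^*,R_j]|_{H_n}\|=O(n^{-1})$. Furthermore, let $Q$ be a graded quotient of~$A^r$ of Gelfand--Kirillov dimension $k\ge1$, and denote by $S_a^Q$ the compression of $S_a$ to the corresponding subspace $P\F_\HH^r$. Then, for every $a\in A$ and every central $c\in A$, the commutator $[(S_a^Q)^*,S_c^Q]$ is $O(n^{-1})$ in degree $n$ and belongs to the Schatten $p$-class for all $p>k$.
\end{corollary}

\bp
Let $T_i$ be the left creation operators on $\F(H)$. As in~\cite{HN}, for $\xi\in H_n$, $n\ge1$, we have
$$
[S_i^*,R_j]\xi=T_i^*(f_{n+1}-1\otimes f_n)(\xi X_j),
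$$
which gives the first claim. For the second we may assume that $a$ and $c$ are homogeneous. Since $S_c=R_c$, we have
$$
[(S_a^Q)^*,S_c^Q]=P[S_a^*,R_c]P-PS_a^*(1-P)S_cP,
$$
and both terms are $O(n^{-1})$ in degree $n$. It remains to note that $\dim Q_n=O(n^{k-1})$, as $Q$ is a finite module over $\C[c_1,\dots,c_l]$.
\ep

For $N=1$ every element is central, and we recover the Arveson--Douglas theorem of~\cite{BD,DFT}. It is tempting to expect the same conclusion whenever $A$ is finite over its center. This is false.

\begin{proposition}\label{prop:counter}
There is a subproduct system such that $A$ is prime, finite over its center and satisfies the identities of $\Mat_4$, but $[S_c^*,S_c]$ is not compact for a central element $c\in A_1$.
\end{proposition}

\bp
Let $A\subset\Mat_4(\C[u,v,w])$ be the unital algebra generated by the following elements, which we declare orthonormal:
\begin{gather*}
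we_{kl}\quad(1\le k,l\le4),\qquad ue_{12},\ ue_{13},\ ue_{24},\ ue_{34},\\
ue_{11},\ ve_{11},\qquad2ue_{22},\ \sqrt2ve_{22},\qquad\sqrt2ue_{33},\ 2ve_{33},\qquad ue_{44},\ ve_{44}.
\end{gather*}
It contains $\C[u,v,w]1$ and $w\Mat_4(\C[u,v,w])$, so it has the stated algebraic properties. Put $c=u1$.

A nonzero product of generators is a positive multiple of a monomial times a matrix unit. Hence the elements $\mu\in A$ of the latter form are mutually orthogonal, and $\|\mu\|^{-2}$ is the sum of the squared coefficients of the words proportional to $\mu$. For $\mu_{ij}=u^{i+2}v^je_{14}$, the numbers $k_{ij}=\|\mu_{ij}\|^{-2}$ are thus given by
$$
\sum_{i,j\ge0}k_{ij}U^iV^j=\frac1{(1-U-V)^2}\Big(\frac1{1-4U-2V}+\frac1{1-2U-4V}\Big).
$$
The contribution of the first summand to $k_{ij}$, divided by $\binom{i+j}i4^i2^j$, equals
$$
\sum_{l\ge0}(l+1)\sum^l_{h=0}\binom lh\binom{i+j-l}{i-h}\binom{i+j}i^{-1}4^{-h}2^{-(l-h)}.
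$$
The $l$th term is at most $(l+1)2^{-l}$, and it tends to $(l+1)(3/8)^l$ as $j\to\infty$ with $|i-j|\le1$. By symmetry it follows that in this regime
$$
k_{ij}\sim\Big(\frac85\Big)^2\binom{i+j}i(4^i2^j+2^i4^j).
$$
The operator $S_c$ is a weighted shift, so $\mu_{jj}$ is an eigenvector of $[S_c^*,S_c]$ with eigenvalue
$$
\frac{k_{jj}}{k_{j+1,j}}-\frac{k_{j-1,j}}{k_{jj}}\to\frac16-\frac3{16}\ne0.
$$
Hence $[S_c^*,S_c]$ is not compact.
\ep

\bigskip

\section{Toeplitz and Cuntz--Pimsner algebras}\label{sec:algebras}

Denote by $C(\Sigma;\Mat_N)^{U(N)}$ the C$^*$-algebra of continuous maps $F\colon\Sigma\to\Mat_N$ such that $F(uyu^*)=uF(y)u^*$ for all $u\in U(N)$. Since $PU(N)$ acts freely on $\Sigma$, this is the algebra of sections of a locally trivial $\Mat_N$-bundle over $\Sigma/U(N)$.

\begin{theorem}\label{thm:CP}
Assume $\HH$ is an Azumaya subproduct system of degree $N$. Then we have an isomorphism
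$$
\OO_\HH\cong C(\Sigma;\Mat_N)^{U(N)},\qquad S_i\mapsto(y\mapsto y_i).
$$
In particular, $\OO_\HH$ is $N$-homogeneous, and $\TT_\HH$ is of type I, hence nuclear.
\end{theorem}

\bp
By Corollary~\ref{cor:commutators}, the center $Z$ of $A$ is mapped into the center of $\OO_\HH$. Let $\pi$ be a nonzero unital representation of $\OO_\HH$ on $H_\pi$ in which $Z$ acts by scalars, and put $s_i=\pi(S_i)$. We claim that the tuple $s$ is unitarily equivalent to a multiple of a point of $\Sigma$.

As $\sum_is_is_i^*=1$, the tuple $s$ is not nilpotent, so some $c_j$ acts by a nonzero scalar. The representation of $A$ then extends to the Azumaya algebra $A[c_j^{-1}]$, whose center $Z[c_j^{-1}]$ acts by scalars. Hence its image is isomorphic to $\Mat_N$. It follows that $H_\pi$ is spanned by $N$-dimensional subspaces that are invariant under all $s_i^*$ and mutually isomorphic as modules. Each of them is the range of an isometry $v\colon\C^N\to H_\pi$ such that $s_i^*v=vy_i^*$ for some $y\in\Sigma$. By Lemma~\ref{lem:peripheral} we can use the same $y$ for all of them. For two such isometries,
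$$
v^*v'=\sum_iv^*s_is_i^*v'=\Phi_{y,y}(v^*v'),
$$
so $v^*v'$ is scalar. This proves the claim. In particular, every irreducible representation of $\OO_\HH$ is given by a point of $\Sigma$.

Conversely, take $y\in\Sigma$. We use a form of Popescu's Poisson transform~\cite{Pop}. Define isometries $v_n\colon\C^N\to H_n\otimes\C^N$ by $v_n\eta=\sum_ww\otimes w(y)^*\eta$, where $w$ runs over the monomials of degree~$n$. They satisfy $(S_i^*\otimes1)v_n=v_{n-1}y_i^*$. Put $u_k=k^{-1/2}\sum^{2k}_{n=k+1}v_n$. A cluster point of the maps $T\mapsto u_k^*(T\otimes1)u_k$ defines a ucp map $\Psi\colon\OO_\HH\to\Mat_N$ such that $\Psi(TS_i^*)=\Psi(T)y_i^*$. Its minimal Stinespring dilation $(\pi,v)$ then satisfies $\pi(S_i)^*v=vy_i^*$. For $c\in Z$, the central operator $\pi(S_c)^*$ is scalar on the range of $v$, hence everywhere. By the claim, $S_i\mapsto y_i$ defines a representation of~$\OO_\HH$.

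Thus the homomorphism in the formulation is well-defined and injective. The irreducible representations of its target remain irreducible and mutually inequivalent on its image. By the Stone--Weierstrass theorem for type I algebras~\cite[Section~11.1]{Dix}, it is surjective.
\ep

By Lemma~\ref{lem:center}, central characters give a bijection between the classes of nontrivial irreducible representations of $A$ and the nonzero complex points of the cone $\Spec Z$. Hence the spectrum $\Sigma/U(N)$ of $\OO_\HH$ is homeomorphic to the link $(\Spec Z\setminus\{0\})/\mathbb R_{>0}$.

\smallskip

Next, consider the gauge-invariant subalgebra $\TT^{(0)}_\HH$, consisting of the elements of $\TT_\HH$ that preserve every $H_n$, and the ucp maps
$$
\psi_{n,n+k}\colon B(H_n)\to B(H_{n+k}),\qquad T\mapsto f_{n+k}(T\otimes1)f_{n+k}.
$$
For the free orthogonal quantum groups these maps define the compactification of~\cite{VV}, which was identified with $\TT^{(0)}_\HH$ in~\cite{HN}; see also~\cite{And}. The same description holds in our setting.

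\begin{theorem}\label{thm:gauge}
Assume $\HH$ is an Azumaya subproduct system. Then
$$
\TT^{(0)}_\HH=\Big\{x\in\ell^\infty\text{-}\bigoplus_nB(H_n):\lim_{n\to\infty}\sup_{k\ge0}\|\psi_{n,n+k}(x_n)-x_{n+k}\|=0\Big\}.
$$
\end{theorem}

\bp
If $T\in B(H_n)\subset B(H^{\otimes n})$ has matrix $(t_{vw})$ in the basis of monomials, then $\sum t_{vw}S_vS_w^*$ has components $\psi_{n,n+k}(T)$. Since $\TT_\HH$ contains the compacts, this gives the inclusion $\supset$.

For the converse we use, following~\cite{HN}, the map $\Theta(x)=\sum_iR_ixR_i^*$. On gauge-invariant operators it satisfies $\Theta^k(x)_{n+k}=\psi_{n,n+k}(x_n)$. The row $R=(R_1,\dots,R_m)$ is a partial isometry, so
$$
\Theta(xx')-\Theta(x)\Theta(x')=\big(R(1\otimes x)-xR\big)(1-R^*R)\big((1\otimes x')R^*-R^*x'\big).
$$
If $x$ and $x'$ are words in $S_i$ and $S_i^*$, this is $O(n^{-2})$ in degree $n$ by Corollary~\ref{cor:commutators}. As $\Theta(S_i)=S_i(1-e_0)$, by induction $\Theta(x)-x$ is $O(n^{-2})$ in degree $n$ for every word $x$. This bound is summable, so the gauge-invariant words belong to the closed space on the right hand side.
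\ep

Finally, consider a three-dimensional Sklyanin algebra. It is defined by the relations
$$
aX_iX_{i+1}+bX_{i+1}X_i+cX_{i+2}^2=0\qquad(i\in\Z/3\Z),
$$
where $abc\ne0$ and $(3abc)^3\ne(a^3+b^3+c^3)^3$. The parameters determine an elliptic curve together with a point on it. Assume that this point has finite order $N>1$. Then $A$ is a domain of PI degree $N$ that is finite over its center~\cite{ATV,Wal}. If $3\nmid N$, all its nontrivial irreducible representations have dimension $N$~\cite{Wal,WWY}, and its center is $\C[z_1,z_2,z_3,g]/(g^N+F(z))$ for a nonsingular cubic form~$F$, with $\deg z_i=N$ and $\deg g=3$~\cite{ST}. We therefore get the following.

\begin{corollary}
Let $A$ be a three-dimensional Sklyanin algebra at a point of order $N>1$ prime to~$3$, with any scalar product on $A_1$. Then Theorems~\ref{thm:main},~\ref{thm:CP} and~\ref{thm:gauge} apply. In particular, $\OO_\HH$ is the algebra of sections of a $\Mat_N$-bundle over the link of the singularity $g^N+F(z)=0$, which is the five-dimensional Brieskorn manifold with exponents $(3,3,3,N)$.
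\end{corollary}

\begin{remark}
The remaining torsion points can be reached by a covering argument. For any $A$ and $k\ge1$, let $\tilde A\subset\Mat_k(A)$ be the unital algebra with orthonormal generators $X_ie_{j+1,j}$, $j\in\Z/k\Z$. Its subproduct system $\tilde\HH$ has fibers $H_n\otimes\C^k$ for $n\ge1$, on which $\sum_jX_ie_{j+1,j}$ acts as $S_i\otimes1$. For $n\ge2$ the numbers $\eps_n$ are the same for both systems. So if $\tilde\HH$ is Azumaya of degree $N$, then Theorems~\ref{thm:main}(i) and~\ref{thm:gauge} hold for $\HH$, and $\OO_\HH\subset\OO_{\tilde\HH}$ is $N$-subhomogeneous.

For a Sklyanin algebra with $3\mid N$ we take $k=3$. Then $\tilde A_{>0}$ is an ideal in the semiprime algebra $A\rtimes\Z/3\Z$, where the group acts by the gauge automorphisms. This action is trivial on the center, so it fixes the classes of $N$-dimensional irreducible representations of $A$. The other nontrivial irreducible representations have dimension $N/3$ and are permuted freely; see~\cite[Theorem~1.5]{WWY} and its proof. By Clifford theory, all nontrivial irreducible representations of $\tilde A$ have dimension $N$, so $\tilde\HH$ is Azumaya. The points of infinite order are not covered by our methods.
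\end{remark}

\bigskip

\end{document}
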